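# The $L^p$ spectrum of Ornstein–Uhlenbeck semigroups in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the transition operators of an arbitrary Ornstein–Uhlenbeck semigroup on $L^p$ of its Gaussian invariant measure, for all $1\le p<\infty$. No compactness, symmetry or spectral gap is assumed. In $L^1$ the spectrum of the generator is the closed left half-plane unless equilibrium is reached in finite time. This answers a question of van Neerven–Priola and of Kozhan. For $1<p<\infty$ and no gap, the Metafune–Pallara–Priola formula acquires an additional sector, whose half-angle satisfies $\cos\theta_p=\frac{2\sqrt{p-1}}{p}\cos\theta_2$. This settles exactly when the spectrum of the transition operators is independent of $p$.

## 1. Introduction

### Setting

Let $A$ generate a $C_0$-semigroup $S$ on a real Banach space $E$, and let $B\ne0$ be a bounded operator from a Hilbert space into $E$. Let $P$ be the transition semigroup of $dU=AU\,dt+B\,dW$. As in [NP], we assume that
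$$Q_\infty=\int_0^\infty S(s)BB^*S^*(s)\,ds$$
exists weakly and is the covariance of a centred Gaussian Radon measure $\mu$. Then $P$ is a contraction $C_0$-semigroup on the complex space $L^p=L^p(E,\mu)$, $1\le p<\infty$. Its generator is denoted by $L_p$.

Let $H$ be the closure of $E^*$ in real $L^2(\mu)$. Let $T(t)=P(t)|_H$, with generator $G$. Since
$$|T(t)x^*|^2=\int_t^\infty|B^*S^*(s)x^*|^2\,ds,$$
we have $T(t)\to0$ strongly, and $T(t)=0$ if and only if $S(t)B=0$. Moreover, $P(t)$ is the second quantization $\Gamma(T(t))$ [CG, N].

We say that $P$ has a *gap* if $\|T(t)\|<1$ for some $t$. Equivalently, $P(t)$ converges exponentially fast in the operator norm of $L^2$. Otherwise every $T(t)$ has norm and spectral radius $1$.

Write $\mathbb C^-=\{\operatorname{Re}\lambda\le0\}$. Let $\Lambda$ be the set of finite sums of points of $\sigma(G)$, including $0$. For a contraction $T$, let $\Pi(T)$ be the set of finite products of points of $\sigma(T)$, including $1$.

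### Previous results

In finite dimensions, Metafune, Pallara and Priola [MPP] proved that $\sigma(L_p)=\Lambda$ for $1<p<\infty$ and that $\sigma(L_1)=\mathbb C^-$.

In infinite dimensions, van Neerven [N] treated $1<p<\infty$ assuming $\|T(t)\|<1$ for all $t>0$. He proved that $\sigma(P(t))=\overline{\Pi(T(t))}$, and that $\sigma(L_p)=\overline\Lambda$ if $T$ is also eventually norm continuous.

For $p=1$, van Neerven and Priola [NP] obtained $\sigma(L_1)=\mathbb C^-$ and $\|P(t)-P(s)\|=2$ for eventually compact $S$ with $\sigma(A)\neq\emptyset$. They recorded the general spectral problem as open. Chojnowska-Michalik (see [NP, K]) and Kozhan [K] obtained $\sigma(L_1)=\mathbb C^-$ assuming that the drift has an eigenvalue. Kozhan states that the case where $A^*$ has no eigenvalue is open.

### New results

**Theorem A.** *If $S(t)B\ne0$ for all $t$, then $\sigma(L_1)=\mathbb C^-$. In particular, the $L^1$ spectrum of $P(t)$, $t>0$, is then the closed unit disc. Otherwise $\sigma(L_1)=\{0\}$.*

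*For $0\le s<t$, the norm $\|P(t)-P(s)\|_{\mathscr L(L^1)}$ equals $2$ if $S(s)B\ne0$, and $0$ otherwise.*

For $p>1$ we need one new invariant. For $0\le\alpha\le\pi/2$ put
$$\Sigma_\alpha=\{-re^{i\beta}:r\ge0,\ |\beta|\le\alpha\},\qquad 
\alpha_p=\arccos\Big(\frac{2\sqrt{p-1}}p\cos\alpha\Big).$$
For an accretive operator $D$, let $\operatorname{ang}D$ be the least $\alpha$ such that the complex numerical range of $D$ lies in $-\Sigma_\alpha$.

Let $T$ be a contraction on $H$ with spectral radius $r(T)=1$, and let $\mathbb T$ be the unit circle. If $\sigma(T)\cap\mathbb T$ generates an infinite group, put $\theta(T)=\pi/2$. If it generates a group of order $m$, put
$$\theta(T)=\lim_{c\to\infty}\operatorname{ang}D_c,\qquad D=I-T^m,\quad D_c=D(I+cD)^{-1}.$$
The angles decrease with $c$, because
$$(D_ch,h)=(Dg,g)+c|Dg|^2\qquad\text{for }h=(I+cD)g.\tag{1}$$

**Theorem B.** *Let $1<p<\infty$, and let $T$ be a contraction on $H$ with $T^n\to0$ strongly. Then*
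$$\sigma(\Gamma(T);L^p)=\begin{cases}\overline{\Pi(T)}&\text{if }r(T)<1,\\[2pt]
\overline{\Pi(T)\cdot\exp\Sigma_{\theta_p}}&\text{if }r(T)=1,\text{ where }\theta=\theta(T).\end{cases}$$
*This applies to every Ornstein–Uhlenbeck transition operator $P(t)$, $t>0$.*

The first line is a small extension of [N]. The second is the main result of this paper.

**Theorem C.** *Let $1<p<\infty$, and let the semigroup $T$ be eventually norm continuous. If $P$ has a gap, then $\sigma(L_p)=\overline\Lambda$. Otherwise*
$$\sigma(L_p)=\overline{\Lambda+\Sigma_{\theta_p}},\qquad\theta=\theta(T(t_0)).$$
*Here $t_0=2\pi/\tau$ if $\sigma(G)$ contains a point $i\tau$ with $\tau>0$, and $t_0=1$ if it does not.*

**Corollary D.**

1. *For $t>0$, the spectrum of $P(t)$ is independent of $p\in(1,\infty)$ if and only if $P$ has a gap or the $L^2$ spectrum is the whole disc.*
2. *If $P$ is symmetric and has no gap, then $\sigma(L_p)=\Sigma_{\arcsin|1-2/p|}$ for all $1\le p<\infty$.*

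*Proof.* For (1), the sets in Theorem B increase with $\theta_p$. This angle is smallest at $p=2$ and tends to $\pi/2$ as $p\downarrow1$. For (2), $T$ is self-adjoint, so $\theta=0$ and $\Lambda\subset(-\infty,0]$. Apply Theorems A and C. ∎

For example, $\sum_k k^{-1}(\partial_k^2-x_k\partial_k)$ has an orthonormal basis of eigenfunctions in $L^2$, yet its $L^p$ spectrum is a solid sector for $p\ne2$. An example in Section 5 shows that even $\sigma(L_2)$ is not determined by $\sigma(G)$.

We do not determine $\sigma(L_p)$ for $1<p<\infty$ when $T$ is not eventually norm continuous. Theorems A and B have no such restriction.

**Method.** The sector is produced by exponential functions of very large amplitude. This is related to the pseudospectral behaviour of finite-dimensional Ornstein–Uhlenbeck operators [PS]. To show that there is no further spectrum, we attach to each spectral value an entire function that behaves like a Fredholm determinant. Its zeros give the factor in $\overline{\Pi(T)}$, and its exponential factor gives the sector.

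## 2. Gaussian preliminaries

On the complexification $H_{\mathbb C}$ we write $h\cdot g$ for the bilinear product and $(h,g)=h\cdot\bar g$. Let $W(h)$ denote $h$ regarded as a random variable, and put
$$e_h=\exp\big(W(h)-\tfrac12h\cdot h\big).$$
The $e_h$ are linearly independent, and $\mathbb E\,e_ge_h=e^{g\cdot h}$. Their span is dense in $L^p$, even if $h$ is restricted to a dense subspace.

For a real contraction $X$ we have $\Gamma(X)e_h=e_{Xh}$, and the Banach adjoint of $\Gamma(X)$ is $\Gamma(X^*)$. Mehler's formula computes $\Gamma(X)f$ by substituting $W(Xh)+W'((I-X^*X)^{1/2}h)$ for $W(h)$ and averaging over an independent copy $W'$.

For $1<p<\infty$, the projection onto the $n$th Wiener chaos is bounded on $L^p$ and commutes with $\Gamma(X)$. On that chaos the $L^p$ and $L^2$ norms are equivalent, and $\Gamma(X)$ is the symmetric tensor power $X^{\odot n}$. See [J1] for these facts. By [N, Section 3],
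$$\sigma(X^{\odot n})=\{z_1\cdots z_n:z_1,\dots,z_n\in\sigma(X)\}.\tag{2}$$

Fix $p$. For $u,v\in H$ define
$$j(u+iv)=(p-1)u-iv,\qquad N(u+iv)^2=(p-1)|u|^2+|v|^2.$$
The real-linear map $j$ commutes with real operators, and
$$N(h+g)^2=N(h)^2+2\operatorname{Re}(g\cdot jh)+N(g)^2.$$
For $h=u+iv$ we have $\|e_h\|_p=e^{N(h)^2/2}$ and $|e_h|^p=\|e_h\|_p^p\,e_{pu}$. Under the measure $e_{pu}\,d\mu$, each $W(g)$ is shifted by $pu\cdot g$. Since $e_{g+h}=e^{-g\cdot h}e_ge_h$, finite sums satisfy
$$\Big\|\sum_\nu c_\nu e_{g_\nu+h}\Big\|_p=\|e_h\|_p\,\Big\|\sum_\nu c_\nu e^{g_\nu\cdot jh}e_{g_\nu}\Big\|_p.\tag{3}$$

From now until Section 6, $1<p<\infty$.

**Lemma 1.** *Let $X$ be a real contraction and $f=\sum c_\nu e_{g_\nu}$. Suppose that $g_\nu\cdot jh_k\to0$ for every $\nu$, and that*
$$(I-X)h_k\to0,\qquad (I-X^*)h_k\to0\ \text{weakly},\qquad (I-X)h_k\cdot jh_k\to w.$$
*Put $f_k=\sum c_\nu e_{g_\nu+h_k}/\|e_{h_k}\|_p$. Then, for every $\omega\in\mathbb C$,*
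$$\|f_k\|_p\to\|f\|_p,\qquad\|\Gamma(X)f_k-e^{-w}\omega f_k\|_p\to|e^{-w}|\,\|\Gamma(X)f-\omega f\|_p.$$

*Proof.* Applying $\Gamma(X)$ to $f_k$ replaces $g_\nu$ by $g_{\nu,k}=Xg_\nu-(I-X)h_k$. We have $g_{\nu,k}\to Xg_\nu$ and $g_{\nu,k}\cdot jh_k\to-w$. Now use (3). ∎

Call a complex-linear operator $X$ on $H_{\mathbb C}$ *admissible* if $N(Xh)\le N(h)$ for all $h$. The next lemma is a form of the complex hypercontractivity of Weissler, Epperson and Lieb. The proof follows Janson's stochastic approach [J2].

**Lemma 2.** *If $X$ is admissible, then $e_h\mapsto e_{Xh}$ extends to a contraction $\Gamma(X)$ on $L^p$.*

*Proof.* Let $p\ge2$, and let $W_s,W'_t$ be independent cylindrical Wiener processes on $H$. For $f=\sum c_\nu e_{g_\nu}$ put
$$Y_\nu=c_\nu\exp\Big(W_s(g_\nu)-\tfrac s2\,g_\nu\cdot g_\nu+W'_t(Xg_\nu)-\tfrac t2\,Xg_\nu\cdot Xg_\nu\Big).$$
Let $Y=\sum Y_\nu$ and $\Psi(s,t)=\mathbb E|Y|^p$. Let $\eta=(\bar Y/|Y|)\sum Y_\nu g_\nu$, with phase $1$ where $Y=0$. Itô's formula in each variable gives the continuous derivatives
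$$\partial_s\Psi=\tfrac p2\,\mathbb E|Y|^{p-2}N(\eta)^2,\qquad\partial_t\Psi=\tfrac p2\,\mathbb E|Y|^{p-2}N(X\eta)^2.$$
So $\Psi(s,1-s)$ is nondecreasing, and $\|\Gamma(X)f\|_p^p=\Psi(0,1)\le\Psi(1,0)=\|f\|_p^p$.

The norms $N$ for $p$ and $p'$ are dual under $\operatorname{Re}(h\cdot g)$. Hence the transpose of $X$ is admissible for $p'$, and the case $p<2$ follows by duality. ∎

The following computation also underlies the formula for the angle of analyticity in [CFMP].

**Lemma 3.** *Let $q\ne0$ be a real bilinear form, extended complex-bilinearly. Suppose the smallest sector $-\Sigma_\alpha$ containing all $q(\xi,\bar\xi)$ has $\alpha<\pi/2$. Then the values $q(\xi,j\xi)$ form a dense subset of $-\Sigma_{\alpha_p}$.*

*Proof.* Let $q_0$ and $q_1$ be the symmetric and antisymmetric parts of $q$. For $\xi=u+iv$,
$$q(\xi,\bar\xi)=q_0(u,u)+q_0(v,v)+2iq_1(v,u).$$
Pass to the Hilbert space defined by $q_0$. There $q_1(v,u)=q_0(\Omega v,u)$, where $\Omega$ is skew-adjoint of norm $\tan\alpha$. We have
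$$q(\xi,j\xi)=(p-1)q_0(u,u)+q_0(v,v)+iq_0\big((p-2+p\Omega)v,u\big).$$
The supremum of $|\operatorname{Im}|/\operatorname{Re}$ is therefore
$$\frac{\sqrt{(p-2)^2+p^2\tan^2\alpha}}{2\sqrt{p-1}}=\tan\alpha_p.$$
The values at $\xi\neq0$ form a connected set in the open right half-plane. This set is invariant under conjugation and positive dilations, and the claim follows. ∎

## 3. Constructing spectrum

In this section $T$ is a real contraction with $r(T)=1$ and no eigenvalue on $\mathbb T$. The adjoint $T^*$ has the same properties, the same spectrum and the same $\theta$. Also $\theta_{p'}=\theta_p$.

Write $\sigma=\sigma(\Gamma(T);L^p)$. It is the union of the approximate point spectra of $\Gamma(T)$ on $L^p$ and $\Gamma(T^*)$ on $L^{p'}$. Thus, to prove an inclusion $\kappa\sigma\subset\sigma$ below, it suffices to show that multiplication by $\kappa$ preserves approximate eigenvalues.

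**Lemma 4.** *If $\zeta\in\sigma(T)\cap\mathbb T$, then $\zeta\sigma\subset\sigma$.*

*Proof.* Take unit vectors $h_k$ with $Th_k-\zeta h_k\to0$. They tend weakly to $0$, since $\zeta$ is not an eigenvalue. For $f=\sum c_\nu e_{g_\nu}$ put
$$f_k=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\sum c_\nu e_{g_\nu+\varepsilon h_k}=\sum c_\nu\big(W(h_k)-g_\nu\cdot h_k\big)e_{g_\nu}.$$
In $L^p$ we have $f_k=W(h_k)f+o(1)$ and $\Gamma(T)f_k=\zeta W(h_k)\Gamma(T)f+o(1)$. The variable $W(h_k)$ is asymptotically independent of any fixed finite family $W(g)$, and $\|W(h_k)\|_p$ is bounded above and below. Hence
$$\frac{\|\Gamma(T)f_k-\zeta\omega f_k\|_p}{\|f_k\|_p}\to\frac{\|\Gamma(T)f-\omega f\|_p}{\|f\|_p}.\qquad∎$$

Suppose now that $\sigma(T)\cap\mathbb T=\{1\}$. Put $D=I-T$ and $d(h)^2=\operatorname{Re}(Dh,h)$. The operators $D,D^*$ are injective and have dense range. The identity
$$2d(h)^2=|h|^2-|Th|^2+|Dh|^2\tag{4}$$
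and its analogue for $T^*$ give $|Dh|,|D^*h|\le\sqrt2\,d(h)$. Also $d(h)\le\sqrt2|h|$, and $d(u+iv)^2=d(u)^2+d(v)^2$.

If $\theta<\pi/2$, then (1) and (4) imply $\operatorname{ang}D<\pi/2$. In that case there is $C_0$ with
$$|(Dh,g)|\le C_0\,d(h)d(g).\tag{5}$$

**Lemma 5.** *Let $\sigma(T)\cap\mathbb T=\{1\}$.*

(a) *If $Dh_k\to0$ and $(Dh_k,h_k)\to w$, then $w\in-\Sigma_\theta$. Some such sequence has $w=e^{i\theta}$.*

(b) *Let $Dh_k\to0$. If $d(h_k)\to0$, or if $\theta<\pi/2$ and $d(h_k)$ is bounded, then $D^*h_k\to0$ weakly.*

*Proof.* (a) The first assertion follows from (1).

Suppose $\theta>0$. By (1) and conjugation, choose $h_k$ such that $(Dh_k,h_k)+k|Dh_k|^2$ has modulus $1$ and argument at least $\theta-o(1)$. Then $Dh_k\to0$. The numbers $(Dh_k,h_k)$ stay away from $0$ and have argument at least $\theta-o(1)$. After normalization they converge to $e^{i\theta}$, by the first assertion.

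Suppose $\theta=0$. It suffices to exclude a bound $|(Dh,h)|\le C|Dh|^2$. Polarizing such a bound gives $|(Dh,g)|\le2C|Dh||Dg|$. As $D$ has dense range, $|g|\le2C|Dg|$. This is impossible because $1$ is an approximate eigenvalue of $T$.

(b) The first case follows from $|D^*h|\le\sqrt2\,d(h)$. In the second, (5) extends $(Dh,g)$ to a bounded coercive form $\mathfrak a$ on the completion $V$ of $(H_{\mathbb C},d)$. Any weak cluster point $h$ of $(h_k)$ in $V$ satisfies $\mathfrak a(h,\cdot)=0$, so $h=0$. Therefore $(g,D^*h_k)=\mathfrak a(g,h_k)\to0$ for all $g\in H_{\mathbb C}$. ∎

**Proposition 6.** *Let $\sigma(T)\cap\mathbb T=\{1\}$. If $\theta<\pi/2$, then $(\exp\Sigma_{\theta_p})\,\sigma\subset\sigma$. If $\theta=\pi/2$, then $\sigma$ is rotation invariant.*

*Proof.* Let $x_k+iy_k$, with $x_k,y_k$ real, be a sequence from Lemma 5(a) with limit $e^{i\theta}$. For $\xi\in\mathbb C^2$ put $h_k(\xi)=\xi_1x_k+\xi_2y_k$, and consider the real bilinear forms $Dh_k(\xi)\cdot h_k(\eta)$. Their symmetric parts are nonnegative with trace tending to $\cos\theta$, and their antisymmetric parts converge. Along a subsequence they converge to a form $q\neq0$. By Lemma 5(a), $q$ has angle exactly $\theta$.

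If $\theta<\pi/2$, the values $w=q(\xi,j\xi)$ are dense in $-\Sigma_{\theta_p}$ by Lemma 3. If $\theta=\pi/2$, then $d(h_k(\xi))\to0$, the form $q$ is antisymmetric, and these values fill $i\mathbb R$.

In both cases $D^*h_k(\xi)\to0$ weakly by Lemma 5(b). Moreover $g\cdot jh_k(\xi)\to0$ for $g$ in the dense subspace $\operatorname{ran}D^*$. By Lemma 1, multiplication by $e^{-w}$ preserves approximate eigenvalues. Since $\sigma$ is closed, the result follows. ∎

The next lemma will also be used for $p=1$.

**Lemma 7.** *Suppose in addition that $T^n\to0$ strongly. For $a>0$ and $n\ge1$ there is $v\in H$ such that $b(k)=\exp(ak+\frac12|T^kv|^2)$ satisfies*
$$b(0)+b(2n)\le3b(n).$$
*Consequently $\sigma$ meets every circle $|z|=e^{-a}$.*

*Proof.* Put $\delta_l(v)=|T^{ln}v|^2-|T^{(l+1)n}v|^2$ and let $0<\kappa<1$. If $\delta_1\le\kappa\delta_0$ on all of $H$, then
$$|T^{ln}v|^2=\sum_{k\ge l}\delta_k(v)\le\frac{\kappa^l}{1-\kappa}|v|^2,$$
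contradicting $r(T)=1$. So some $v$ has $\delta_1(v)>\kappa\delta_0(v)$. Scale it so that $\delta_1(v)=2an$. Then $b(2n)=b(n)$ and $b(0)\le e^{an(1/\kappa-1)}b(n)$. Take $\kappa$ close to $1$.

Suppose the spectrum of $X=e^a\Gamma(T)$ missed $\mathbb T$. The Riesz decomposition would give $C$ and $\rho<1$ with
$$\|X^nf\|\le C\rho^n\big(\|f\|+\|X^{2n}f\|\big)\quad\text{for all } f,n.$$
Since $\|X^ke_{iv}\|_p=b(k)$, this fails for large $n$. ∎

## 4. Excluding all other spectrum

**Proposition 8.** *Let $T$ be as in Section 3, with $\sigma(T)\cap\mathbb T=\{1\}$ and $\theta<\pi/2$. Every nonzero $\omega\in\sigma(\Gamma(T);L^p)$ has the form*
$$\omega=e^{-a}\prod_\nu(1-\beta_\nu),\qquad -a\in\Sigma_{\theta_p},\quad 1-\beta_\nu\in\sigma(T),\quad\sum_\nu|\beta_\nu|<\infty.$$

*Proof.* Constants may depend on $T$ and $p$. For an operator $K$ on $H_{\mathbb C}$, let $\|K\|_*$ be the best constant in
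$$|(Kh,g)|\le\|K\|_*\,d(h)d(g).$$
Then $\|D\|_*\le C_0$, $\|DKD\|_*\le2\|K\|$, and $|Kh|\le\sqrt2\|K\|_*d(h)$. Expanding the square gives
$$N(h+Kh)^2\le N(h)^2+C\big(\|K\|_*+\|K\|_*^2\big)d(h)^2.\tag{6}$$
If $h=(I+cD)g$ with $c\ge0$, then $d(g)^2+c|Dg|^2=\operatorname{Re}(Dg,h)\le C_0d(g)d(h)$. Hence $d(g)\le C_0d(h)$, and
$$\sqrt c\,|D_ch|\le C_0d(h),\qquad\|D_c\|_*\le C_0^2.\tag{7}$$

**Step 1. There are $n_0$ and $\delta>0$ such that $T^{n_0}(I+K)$ is admissible whenever $\|K\|_*\le\delta$.**

By the Katznelson–Tzafriri theorem [KT], a contraction with $\sigma(T)\cap\mathbb T\subset\{1\}$ satisfies $\|T^nD\|\to0$. Take $c=4C_0^2$ and $n$ with $c\|T^nD\|\le1$. Since $D=(I+cD)D_c$, (7) gives $|T^nDh|\le d(h)$.

The quadratic form $\Delta_n(h)=|h|^2-|T^nh|^2$ is nonnegative, so
$$\Delta_n(Dh)\le2\Delta_n(h)+2\Delta_n(Th)\le4\Delta_{n+1}(h).$$
By (4),
$$2d(h)^2=\Delta_1(h)+\Delta_n(Dh)+|T^nDh|^2\le5\Delta_{n+1}(h)+d(h)^2.$$
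Put $n_0=n+1$. Applying this to real and imaginary parts gives
$$N(T^{n_0}h)^2\le N(h)^2-\delta_0d(h)^2$$
for some $\delta_0>0$. Replace $h$ by $h+Kh$, and use (6) together with $d(h+Kh)\ge(1-2\|K\|_*)d(h)$. This proves the claim.

**Step 2. $T^n(I+zD)$ is admissible for all $z\in\mathbb C$ and $n\ge C(1+|z|)$. If $I+zD$ is invertible, then $T^n(I+zD)^{-1}$ is admissible for large $n$.**

For $c>0$,
$$I+cD=\prod_{k=0}^{l-1}\Big(I+\frac cl\,D_{kc/l}\Big).$$
Take $l=\lceil C_0^2c/\delta\rceil$. By (7) and Step 1, $T^n(I+cD)$ is admissible for $n\ge n_0l$.

Next,
$$N(g+cDg)^2\ge N(g)^2+2c\min(1,p-1)\,d(g)^2+c^2N(Dg)^2,$$
whereas
$$N(g+zDg)^2\le N(g)^2+C|z|\,d(g)^2+C|z|^2N(Dg)^2.$$
So $(I+zD)(I+cD)^{-1}$ is admissible when $c=C'(1+|z|)$ with $C'$ large. Multiplying the two admissible operators proves the first claim.

Similarly, (6) shows that $(I+K)(I+cD)^{-1}$ is admissible for large $c$ whenever $\|K\|_*<\infty$. The second claim follows by taking
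$$K=(I+zD)^{-1}-I=-zD+z^2D(I+zD)^{-1}D.$$

**Step 3. An entire function attached to $\omega$.**

By Lemma 2, the operators $\Gamma(X)$, for $X$ an admissible rational function of $D$, are commuting contractions on $L^p$. Choose a maximal commutative subalgebra of $\mathscr L(L^p)$ containing them. Spectra in this subalgebra agree with those in $\mathscr L(L^p)$, so it has a character $\chi$ with $\chi(\Gamma(T))=\omega$. Define
$$F(z)=\omega^{-n}\,\chi\big(\Gamma(T^n(I+zD))\big),\qquad n\ge C(1+|z|).$$
By multiplicativity, this does not depend on $n$.

On a disc where $n$ can be kept fixed, the operators $\Gamma(T^n(I+zD))$ are contractions and are holomorphic in $z$ on each $e_h$. They are therefore holomorphic in operator norm. Thus $F$ is entire. The bound $|F(z)|\le|\omega|^{-n}$ shows that $F$ has exponential type. Also
$$F(0)=1,\qquad F(-1)=\omega.$$

Suppose $I+zD$ is invertible. For large $n$, the admissible operators $T^n(I+zD)$ and $T^n(I+zD)^{-1}$ have product $T^{2n}$. Hence $F(z)\ne0$. So the zeros of $F$, listed with multiplicity, are points $-1/\beta_\nu$ with $\beta_\nu\in\sigma(D)$.

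Lindelöf's theorem [Bo, §2.10] says that, for an entire function of exponential type that is nonzero at the origin, the sums of the reciprocals of its zeros in $|z|\le r$ are bounded in $r$. Since $|\arg\beta_\nu|\le\operatorname{ang}D<\pi/2$, we get $\sum|\beta_\nu|<\infty$. Hadamard's factorization theorem now gives
$$F(z)=e^{az}\prod_\nu(1+z\beta_\nu).$$
By dominated convergence, $a=\lim_{c\to+\infty}F'(c)/F(c)$. It remains to locate $a$.

**Step 4. $-a\in\Sigma_{\theta_p}$.**

Fix $c>0$ and put $\alpha=\operatorname{ang}D_c$. Let $|\zeta|=1$ and $|\arg\zeta|<\pi/2-\alpha_p$. By Lemma 3 and (1), there are $\varepsilon,\varepsilon'>0$ with
$$\operatorname{Re}(\zeta D_ch\cdot jh)\ge\varepsilon\operatorname{Re}(D_ch\cdot jh)\ge\varepsilon'|D_ch|^2.$$
So $I-s\zeta D_c$ is admissible for small $s>0$. Since
$$I+(c-s\zeta)D=(I-s\zeta D_c)(I+cD),$$
we obtain $|F(c-s\zeta)|\le|F(c)|$. Differentiating at $s=0$ gives $\operatorname{Re}(\zeta F'(c)/F(c))\ge0$.

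This holds for all such $\zeta$, so $-F'(c)/F(c)\in\Sigma_{\alpha_p}$. Let $c\to\infty$. ∎

### Proof of Theorem B

By (2), $\overline{\Pi(T)}\subset\sigma$ in all cases.

Let $r(T)<1$. By Nelson's hypercontractivity theorem [J1], some power $\Gamma(T)^l$ is a contraction both from $L^p$ to $L^2$ and from $L^2$ to $L^p$. Consider the subspace of $L^p$ on which the chaos projections of order less than $n$ vanish. There $\Gamma(T)^{k+2l}$ has norm at most $\|T^k\|^n$, so $\Gamma(T)$ has spectral radius at most $r(T)^n$. Letting $n\to\infty$ and using (2) gives $\sigma=\overline{\Pi(T)}$.

Let $r(T)=1$. A closed subsemigroup of $\mathbb T$ is a group. Hence, by Lemma 4, $\sigma$ is invariant under the closed group generated by $\sigma(T)\cap\mathbb T$. If this group is $\mathbb T$, Lemma 7 shows that $\sigma$ is the closed disc, as claimed.

Suppose the group has order $m$. Both sides of the asserted formula are invariant under the $m$th roots of unity. Their images under $z\mapsto z^m$ are the two sides of the formula for $T^m$. We may therefore assume $m=1$. If $\theta=\pi/2$, apply Proposition 6 and Lemma 7. If $\theta<\pi/2$, apply Propositions 6 and 8. ∎

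## 5. The generator: proof of Theorem C

The semigroup $P$ need not be eventually norm continuous even when $T$ is, so Theorem C needs a separate argument.

Eventual norm continuity of $T$ gives $\sigma(T(t))\setminus\{0\}=e^{t\sigma(G)}$. It also implies that $\sigma(G)$ is *right-bounded*, meaning that its intersection with each half-plane $\operatorname{Re}\lambda\ge-M$ is bounded [EN, IV.3.10 and II.4.18].

We use two elementary facts. First, taking $t$ small shows that for closed right-bounded $\Omega$,
$$e^{t\lambda}\in\overline{e^{t\Omega}}\ \text{ for all }t>0\quad\Longrightarrow\quad\lambda\in\Omega.\tag{8}$$
Second, $\lambda$ is an approximate eigenvalue of $L_p$ if and only if
$$\inf_{\|f\|=1}\int_0^1\|P(s)f-e^{\lambda s}f\|\,ds=0.\tag{9}$$
For sufficiency, use $\int_0^re^{-\lambda s}P(s)f\,ds$ with a suitable $r\in[\frac12,1]$.

On each chaos, $P$ is eventually norm continuous. As in [N], (2) and (8) therefore give $\Lambda\subset\sigma(L_p)$.

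If there is a gap, then $\overline\Lambda$ is right-bounded. The inclusion $e^{t\sigma(L_p)}\subset\sigma(P(t))$, Theorem B and (8) give $\sigma(L_p)=\overline\Lambda$.

Assume from now on that there is no gap. Then $\sigma(G)$ meets $i\mathbb R$. Write $D(s)=I-T(s)$.

**Lemma 9.** *Let $\sigma(G)\cap i\mathbb R=\{0\}$ and $t>0$. Suppose $D(t)h_k\to0$ and $(D(t)h_k,h_k)$ is bounded. Then, for every $s>0$,*
$$D(s)h_k\to0,\qquad D(s)h_k\cdot jh_k=\tfrac st\,D(t)h_k\cdot jh_k+o(1).$$
*In particular, $\theta(T(t))$ does not depend on $t$.*

*Proof.* Put $M=t^{-1}\int_0^tT(r)\,dr$, so that $GM=-D(t)/t$. Take a maximal commutative algebra containing all $T(r)$, and let $\chi$ be a character with $\chi(T(t))=1$.

Since $\chi(T(r))=\chi(T(r+nt))$, eventual norm continuity gives $\chi(T(r))=e^{\lambda r}$ with $\lambda\in i\mathbb R$. Inserting $T(nt)$ also allows $\chi$ to pass under integrals. Hence $\chi((I-G)^{-1})=(1-\lambda)^{-1}$. Thus $\lambda\in\sigma(G)$, so $\lambda=0$ and $\chi(M)=1$.

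No character annihilates both $D(t)$ and $M$, so $I=XD(t)+YM$ for some $X,Y$ in the algebra. As $|(I-M)Mh|\le t|GMh|=|D(t)h|$, we obtain $|h-Mh|\le C|D(t)h|$. Therefore $h'_k=Mh_k$ satisfies
$$h_k'-h_k\to0,\qquad Gh'_k=-D(t)h_k/t\to0.\tag{10}$$
It follows that $D(s)h_k\to0$, locally uniformly in $s$.

For $r\le t$, (4) gives
$$|D(r)^*h_k|^2\le|h_k|^2-|T(t)h_k|^2+|D(r)h_k|^2,$$
which is bounded. By subadditivity in $r$, the vectors $D(r)^*h_k$ are bounded for $r$ in any bounded interval. Using (10),
$$D(s)h_k\cdot jh_k=-\int_0^sGh_k'\cdot jT(r)^*h_k\,dr+o(1)=-s\,Gh_k'\cdot jh_k+o(1).$$
This is the asserted relation. The last claim follows from the case $p=2$ and Lemma 5(a). ∎

The next lemma uses the evolution semigroup of Latushkin and Montgomery-Smith [LM]. The point is that $P$ contains an asymptotically independent rotation of the circle.

**Lemma 10.** *Let $\tau>0$ and $t_0=2\pi/\tau$. Assume either*

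(a) *$i\tau\in\sigma(G)$, or*

(b) *$\sigma(G)\cap i\mathbb R=\{0\}$ and $\theta=\pi/2$.*

*Then $e^{\lambda t_0}\in\sigma(P(t_0);L^p)$ implies $\lambda\in\sigma(L_p)$.*

*Proof.* The argument applies equally to $(T^*,p')$, so assume that $e^{\lambda t_0}$ is an approximate eigenvalue. On $L^p(\mathbb T;L^p)$, with normalized Haar measure, put
$$\mathcal P(s)\Phi(z)=P(s)\Phi(e^{i\tau s}z).$$
Given $f$, define $\Phi(e^{-i\tau r})=e^{-\lambda r}P(r)f$ for $0\le r<t_0$. Then
$$\|\Phi\|\ge c\|P(t_0)f\|,\qquad\sup_{s\le1}\|\mathcal P(s)\Phi-e^{\lambda s}\Phi\|\le C\|P(t_0)f-e^{\lambda t_0}f\|.$$
So $\mathcal P$ satisfies (9). To transfer (9) to $P$, it suffices to find, for a dense set of $\Phi$, functions $f_k\in L^p$ such that
$$\|\alpha P(s)f_k+\beta f_k\|_p\to\|\alpha\mathcal P(s)\Phi+\beta\Phi\|\qquad(s>0,\ \alpha,\beta\in\mathbb C).\tag{11}$$
We use finite sums $\Phi(z)=\sum c_\nu z^{l_\nu}e_{g_\nu}$ with $l_\nu\in\mathbb Z$ and $g_\nu\in\operatorname{ran}D(1)^*$.

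(a) Take unit vectors $h_k$ with $(G-i\tau)h_k\to0$. They are weakly null, and $(I-T(s)^*T(s))^{1/2}h_k\to0$. Hence $h_k\cdot h_k=e^{2i\tau s}h_k\cdot h_k+o(1)$ for all $s$, so $h_k\cdot h_k\to0$.

Thus $Z_k=W(h_k)/|W(h_k)|$ is asymptotically uniform on $\mathbb T$ and independent of any fixed finite family $W(g)$. Put $f_k=\sum c_\nu Z_k^{l_\nu}e_{g_\nu}$. Mehler's formula replaces $W(h_k)$ by $e^{i\tau s}W(h_k)+o(1)$. Therefore
$$P(s)f_k-\sum c_\nu e^{il_\nu\tau s}Z_k^{l_\nu}e_{T(s)g_\nu}\to0\quad\text{in }L^p,$$
and (11) follows.

(b) Take $x_k,y_k$ from the proof of Proposition 6 for $T(1)$. The limiting form is antisymmetric and nonzero, so $|y_k|\to\infty$. Multiply $y_k$ by a suitable nonzero real constant and put $h_{k,l}=x_k+ily_k$. By Lemmas 9 and 5(b), for all $s>0$ and $l\in\mathbb Z$,
$$D(s)h_{k,l}\to0,\qquad D(s)^*h_{k,l}\to0\ \text{weakly},\qquad D(s)h_{k,l}\cdot jh_{k,l}\to-il\tau s.$$
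Define
$$f_k=\|e_{x_k}\|_p^{-1}\sum c_\nu e^{-l_\nu^2|y_k|^2/2}\,e_{g_\nu+h_{k,l_\nu}},\qquad Z_k=e^{iW(y_k)+i(p-1)x_k\cdot y_k}.$$
For arbitrary $c_\nu,g_\nu,l_\nu$, formula (3) with $h=x_k$ gives
$$\|f_k\|_p=\Big\|\sum c_\nu\exp(g_\nu\cdot jh_{k,l_\nu})\,Z_k^{l_\nu}e_{g_\nu}\Big\|_p.$$
For our $g_\nu$ the exponents tend to $0$. Applying $P(s)$ replaces $g_\nu$ by $T(s)g_\nu-D(s)h_{k,l_\nu}$, whose exponent tends to $il_\nu\tau s$. Since $|y_k|\to\infty$, the variable $Z_k$ is again asymptotically uniform and independent of any fixed finite family $W(g)$. This proves (11). ∎

We finish the proof of Theorem C in three cases.

**Case 1: $i\tau\in\sigma(G)$ with $\tau>0$.** By Lemma 10 and spectral inclusion, $\sigma(L_p)$ is the preimage of $\sigma(P(t_0))$ under $\lambda\mapsto e^{\lambda t_0}$. Since $\Lambda+i\tau\mathbb Z=\Lambda$, Theorem B gives the formula.

**Case 2: $\sigma(G)\cap i\mathbb R=\{0\}$ and $\theta=\pi/2$.** Theorem B and Lemma 10 give $\sigma(L_p)=\mathbb C^-$.

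**Case 3: $\sigma(G)\cap i\mathbb R=\{0\}$ and $\theta<\pi/2$.** Take the sequences $h_k(\xi)$ of Proposition 6 for $T(1)$, with limits $w$. By Lemmas 9 and 5(b), Lemma 1 applies to every $X=T(s)$, with limit $sw$ and the same functions $f_k$. By (9) and dominated convergence, translation by $-w$ preserves approximate eigenvalues of $L_p$. The same holds for the adjoint. Hence
$$\Omega:=\overline{\Lambda+\Sigma_{\theta_p}}\subset\sigma(L_p).$$

For $\lambda\in\sigma(G)$ we have $1-e^\lambda\in\sigma(D(1))$, and $\operatorname{ang}D(1)<\pi/2$. Using this near $0$ and compactness elsewhere, we get $|\lambda|\le C_M|\operatorname{Re}\lambda|$ on $\sigma(G)\cap\{\operatorname{Re}\lambda\ge-M\}$. So $\Omega$ is right-bounded. Since $\theta(T(t))=\theta$ for all $t$, Theorem B and (8) give $\sigma(L_p)\subset\Omega$. ∎

**Example.** For $0\le\kappa\le1$ let
$$A_0=\begin{pmatrix}-1&2\kappa\\0&-1\end{pmatrix},\qquad B_0=(-A_0-A_0^*)^{1/2}.$$
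On $E=\ell^2(\mathbb N;\mathbb R^2)$ take $A=\bigoplus k^{-1}A_0$ and $B=\bigoplus k^{-2}B_0$. Then $Q_\infty=\bigoplus k^{-3}I$ has finite trace, and $G\cong\bigoplus k^{-1}A_0^*$. So $G$ is compact, and $\sigma(G)=\{0\}\cup\{-1/k:k\ge1\}$ for every $\kappa$.

The numerical range of $-A_0^*$ is the disc with centre $1$ and radius $\kappa$. Lemma 5(a), applied to the vectors $\sqrt k\,\xi$ in the $k$th block, gives $\theta\ge\arcsin\kappa$. Lemma 5(a) and (10) give the reverse inequality. Therefore
$$\sigma(L_p)=\Sigma_{\theta_p},\qquad\cos\theta_p=\tfrac2p\sqrt{(p-1)(1-\kappa^2)}.$$
As $\kappa$ varies, $\sigma(L_2)$ runs through all sectors from $(-\infty,0]$ to $\mathbb C^-$, while $\sigma(G)$ stays fixed.

## 6. The case $p=1$: proof of Theorem A

If $T(s)=0$, then $P(t)f=\mathbb Ef$ for all $t\ge s$. The semigroup is nilpotent on the functions of mean zero, so $\sigma(L_1)=\{0\}$.

If $T(s)\ne0$ and $t>s$, then $T(t)\ne T(s)$, because otherwise $T(s)=T(s+n(t-s))\to0$ strongly. Choose $h\in H$ with $T(t)h\neq T(s)h$. Then $\|e_{Rh}\|_1=1$, and
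$$\|e_{RT(t)h}-e_{RT(s)h}\|_1\to2\qquad(R\to\infty).$$
This proves the norm statement.

Now assume that $T(t)\ne0$ for all $t$. Suppose, for a contradiction, that $\operatorname{Re}\lambda=-a<0$ and
$$\|f\|_1\le C\|(\lambda-L_1)f\|_1\qquad(f\in\operatorname{dom}L_1).\tag{12}$$
As in [NP], we use large dilations, an idea due to Davies and Simon. Write $h_t=T(t)h$. For a finite-rank orthogonal projection $\pi$ on $H$, let $\xi_\pi$ be the standard Gaussian vector in $\pi H$ defined by $\xi_\pi\cdot g=W(\pi g)$.

### 6.1. The case with a gap

If $G$ has an eigenvalue, then $T$ has a real invariant subspace of dimension one or two. On functions of the corresponding coordinates, $P$ is a finite-dimensional Ornstein–Uhlenbeck semigroup with stable drift and nondegenerate invariant measure. By [MPP, Theorem 5.1], every point of the open left half-plane is an $L^1$ eigenvalue of its generator. This is the reduction used in [K], and it contradicts (12).

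So assume that $G$ has no eigenvalues. By the spectral mapping theorem for the point spectrum, no $T(t)$ with $t>0$ has a nonzero eigenvalue.

Let $\|T(t)\|\le C'e^{-\delta t}$ with $\delta>0$, and fix an integer $k$ with $k\delta>a$. Given $M>0$, choose $h\in H$ with $h_M\ne0$. Put
$$x_R=\sum_{l=0}^k(-1)^l\binom kl e_{lRh}.$$
Then $\|x_R\|_1\le2^k$. The function $P(t)x_R$ corresponds to a $k$th difference of translates of the one-dimensional Gaussian density, with step $R|h_t|$. Hence
$$\|P(t)x_R\|_1\le C_k(R|h_t|)^k.\tag{13}$$
So $f_R=\int_0^\infty e^{-\lambda t}P(t)x_R\,dt$ converges, and $(\lambda-L_1)f_R=x_R$. By (12), $\|f_R\|_1\le2^kC$.

Let $\varphi=\varphi\circ\pi$ be a continuous cylindrical function on $H$ with $|\varphi|\le1$ that vanishes near $0$. For $g\in H$,
$$\mathbb E[\varphi(\xi_\pi/R)e_{Rg}]=\mathbb E\,\varphi(g+\xi_\pi/R)\to\varphi(g).$$
The left side is $O(e^{-cR^2})$, uniformly for $g$ near $0$. Together with (13), this gives a $t_1$ such that, for $t\ge t_1$ and $0<\varepsilon<1$,
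$$|\mathbb E[\varphi(\xi_\pi/R)P(t)x_R]|\le C''e^{-\varepsilon cR^2}\big(R^ke^{-k\delta t}\big)^{1-\varepsilon}.$$
Choose $\varepsilon$ with $(1-\varepsilon)k\delta>a$. Dominated convergence then yields
$$\Big|\int\varphi\,d\rho\Big|\le2^kC,\qquad\text{where }\ \rho=\sum_{l=1}^k(-1)^l\binom kl\int_0^\infty e^{-\lambda t}\delta_{lh_t}\,dt.\tag{14}$$
Here $\rho$ is a finite measure outside each neighbourhood of $0$.

The map $(l,t)\mapsto lh_t$ is injective where $h_t\ne0$, since a coincidence would give a nonzero eigenvalue of some $T(r)$, $r>0$. So there is no cancellation in $\rho$, and the compact arc $J=\{h_t:0\le t\le M\}$ has $|\rho|(J)\ge M$.

Choose a test function $\varphi_0$ as above that equals $1$ on $J$. Bounded continuous cylindrical functions determine the total variation of the finite measure $\varphi_0\rho$. Applying (14) to their products with $\varphi_0$ gives $M\le2^kC$. Since $M$ was arbitrary, this is a contradiction.

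### 6.2. The case without a gap

Fix $v\in H$ and put $b(t)=\exp(at+\frac12|v_t|^2)$. We claim that
$$\int_r^{r'}b(t)\,dt\le2C\big(b(r)+b(r')\big)\qquad(0\le r<r').\tag{15}$$

*Choice of an auxiliary orbit.* The range of $G$ is dense, since $T(t)\to0$ strongly. Choose unit vectors $w^k\in\operatorname{ran}G$ with $|T(k)w^k|\to1$. They are weakly null, because
$$w^k\cdot g=T(k)w^k\cdot T(k)g+o(1).$$
Uniformly on $[r,r']$, we therefore have $|T(t)w^k|\to1$ and $T(t)w^k\cdot v_t\to0$.

Take $u\in\operatorname{dom}G$ with $Gu=w^k$ for a large $k$. Then $u_t$ is a $C^1$ curve on $[r,r']$ with
$$u_t'\ne0,\qquad |u_t'\cdot v_t|\le\tfrac12|u_t'|.$$
It is injective, because a periodic orbit of $T$ must vanish.

The difference quotients and derivatives of this curve form a compact set not containing $0$. So we can choose a finite-rank orthogonal projection $\pi$ such that $\pi u_t$ is injective, $\pi u_t'\ne0$, and
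$$|v_t-\pi v_t|^2+(n_t\cdot v_t)^2\le1,\qquad\text{where } n_t=\pi u_t'/|\pi u_t'|.\tag{16}$$

*The trial function.* Put
$$f_R=\int_r^{r'}e^{-\lambda t}P(t)e_{Ru+iv}\,dt=\int_r^{r'}b(t)\,e_{Ru_t}\,e^{i\vartheta_t}\,dt,$$
where $\vartheta_t=W(v_t)-Ru_t\cdot v_t-t\operatorname{Im}\lambda$. Only the endpoint terms remain in $(\lambda-L_1)f_R$, so
$$\|(\lambda-L_1)f_R\|_1\le b(r)+b(r').$$

*A lower bound for its norm.* Let $s$ be the least minimizer of $|\xi_\pi-R\pi u_s|$ on $[r,r']$. Define the random phase
$$\psi=(\xi_\pi-R\pi u_s)\cdot v_s-s\operatorname{Im}\lambda.$$
Fix $t\in(r,r')$. To compute $\mathbb E[e_{Ru_t}e^{i(\vartheta_t-\psi)}]$, shift $W(g)$ by $Ru_t\cdot g$. After the shift, $s$ minimizes $|\xi_\pi-R\pi(u_s-u_t)|$.

Comparison with $s=t$ gives $R|\pi(u_s-u_t)|\le2|\xi_\pi|$, so $R|s-t|$ stays bounded pointwise. Thus $s\to t$ as $R\to\infty$, and $R\pi(u_s-u_t)$ converges to $(\xi_\pi\cdot n_t)n_t$, the projection of $\xi_\pi$ onto the tangent line. Consequently
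$$\vartheta_t-\psi\to W(v_t-\pi v_t)+(n_t\cdot v_t)W(n_t).$$
By (16), the limit is a centred Gaussian variable of variance at most $1$. Dominated convergence gives
$$\liminf_{R\to\infty}\|f_R\|_1\ge\lim_{R\to\infty}|\mathbb E[f_Re^{-i\psi}]|\ge e^{-1/2}\int_r^{r'}b(t)\,dt.$$
With (12), this proves (15).

*Conclusion.* For an integer $n\ge1$ put $I(x)=\int_{n-x}^{n+x}b(t)\,dt$, $0\le x\le n$. By (15), $I\le2CI'$. Since $|v_t|$ is nonincreasing,
$$e^{-a}b(n)\le I(1)\le e^{-(n-1)/(2C)}I(n)\le2Ce^{-(n-1)/(2C)}\big(b(0)+b(2n)\big).$$
The constants do not depend on $v$. For large $n$ this contradicts Lemma 7 applied to $T(1)$.

Thus (12) fails for every $\lambda$ with $\operatorname{Re}\lambda<0$. Since $P$ is contractive and the spectrum is closed, $\sigma(L_1)=\mathbb C^-$. ∎
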